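\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ancient flows from unstable minimal hypersurfaces]{Ancient Mean Curvature Flows from Unstable Minimal Hypersurfaces of Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complete two-sided unstable minimal hypersurface of bounded curvature in $\R^{n+1}$ is the uniform backward limit of a nonstatic ancient mean curvature flow. Assuming polynomial volume growth, we classify the flows which approach from one side: they correspond bijectively to the bounded positive eigenfunctions of the Jacobi operator. In particular, the flows constructed by Mramor and Payne are unique up to time translation. Finally, for every $n\ge2$ we give a properly embedded unstable example, with bounded curvature and a uniform tubular neighborhood, which has no such one-sided flow. So their conjecture that no asymptotic hypothesis is needed is true for general ancient flows and false for one-sided ones.
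\end{abstract}

\maketitle

\section{Introduction}

Minimal hypersurfaces are the equilibria of mean curvature flow, so one expects an unstable one to be the limit, as $t\to-\infty$, of an ancient solution. Such solutions are a natural source of ancient flows which are neither convex nor solitons. For closed minimal submanifolds this picture was established by Choi and Mantoulidis \cite{ChM}, and Bourni and Franz \cite{BF} treat the free boundary case. In Euclidean space minimal hypersurfaces are noncompact, and the known constructions all prescribe the geometry at infinity.

Mramor and Payne \cite{MP} consider an unstable, properly embedded $M^n\subset\R^{n+1}$ with bounded curvature and a uniform tubular neighborhood. They assume that $M$ is asymptotically flat, or periodic with a compact or asymptotically flat fundamental domain. They obtain two mean convex ancient flows converging smoothly and uniformly to $M$, one from each side. For $M$ of finite total curvature and Morse index $I$, Han \cite{Han} and Choi, Huang and Lee \cite{CHL} construct $I$-parameter families of ancient flows. Mramor \cite{Mr} shows that certain eternal mean convex flows must come out of a catenoid, and leaves their uniqueness open.

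In \cite[Section 6]{MP} it is conjectured that the hypotheses of periodicity and asymptotic flatness can be removed, and it is suggested that ancient flows might characterize instability when the curvature is bounded. We take up both questions.

Throughout, $n\geq2$ and $M^n\to\R^{n+1}$ is a complete, connected, two-sided minimal immersion with $\sup|A|<\infty$. Let $L=\Delta+|A|^2$ be its Jacobi operator and $\lambda$ the top of the $L^2$ spectrum of $L$, so that $M$ is unstable exactly when $\lambda>0$. An ancient flow \emph{emanates from} $M$ if for $t\ll0$ it is the normal graph of a function $u(\cdot,t)$ with $\|u(\cdot,t)\|_{C^2(M)}\to0$ as $t\to-\infty$. We identify flows which agree for $t\ll0$. The flow is \emph{static} if $u\equiv0$, and \emph{one-sided} if it is not static and $u\ge0$ or $u\le 0$. A nonstatic flow whose mean curvature does not change sign is one-sided.

We say that $M$ has a \emph{uniform tubular neighborhood} if the normal exponential map is injective on some $M\times(-\delta,\delta)$. This implies \emph{polynomial volume growth}, meaning $\operatorname{Vol}B(x,R)\le CR^m$ for all intrinsic balls with $R\ge1$. Indeed, comparing the volumes of tubes and Euclidean balls gives $m=n+1$.

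Our first theorem needs no assumption at infinity, and allows immersions and infinite index.

\begin{thm}\label{exist}
Let $M$ be unstable, let $0<\mu<\lambda$, and let $\mathcal H_\mu\neq\{0\}$ be the spectral subspace of $L$ for $(\mu,\infty)$. For every sufficiently small $f\in\mathcal H_\mu$ there is a smooth ancient flow, the graph of $u_f:M\times(-\infty,0]\to\R$, such that
\[
\|u_f(\cdot,t)\|_{C^k(M)}\le C_k\|f\|_{L^2}\,e^{\mu t}\quad\text{for all }k,
\]
and the orthogonal projection of $u_f(\cdot,0)$ to $\mathcal H_\mu$ is $f$. For $f\ne0$ the flow is nonstatic, nonconvex, and not a soliton. It is embedded if $M$ has a uniform tubular neighborhood.
\end{thm}

As $\mu\to0$, $\dim\mathcal H_\mu$ increases to the Morse index of $M$. So Theorem \ref{exist} contains the existence of the $I$-parameter families of \cite{Han,CHL}. It also yields a characterization of instability.

\begin{cor}\label{char}
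If $n\le6$, then $M$ is unstable if and only if a nonstatic flow emanates from it. In every dimension, if $M$ has polynomial volume growth, then $M$ is unstable if and only if a nonstatic flow emanates from it at an exponential rate.
\end{cor}

The first assertion uses the stable Bernstein theorem, which for $n=6$ is the recent preprint \cite{HLW}. Our second theorem determines all one-sided flows. No rate of convergence is assumed.

\begin{thm}\label{class}
Let $M$ be unstable with polynomial volume growth. For each bounded positive eigenfunction $\varphi$ of $L$, whose eigenvalue is necessarily $\lambda$, and each choice of sign, there is exactly one flow emanating from $M$ with
\[
u=\pm e^{\lambda t}\varphi\,\big(1+O(e^{\lambda t})\big)\quad\text{uniformly on }M.
\]
Its mean curvature is nowhere zero for $t\ll0$. Every one-sided flow emanating from $M$ is one of these.
\end{thm}

The next statement covers the three cases of \cite{MP} and adds uniqueness to them.

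\begin{cor}\label{unique}
Let $M$ be unstable with a uniform tubular neighborhood. Suppose $M$ is invariant under a discrete, possibly trivial, group of Euclidean isometries, modulo which $\{|A|\ge\epsilon\}$ is compact for every $\epsilon>0$. Then, up to time translation, exactly one one-sided flow emanates from $M$ on each side.
\end{cor}

Our last theorem shows that the criterion of Theorem \ref{class} can fail.

\begin{thm}\label{counter}
For every $n\ge2$ there is a connected, properly embedded, unstable minimal hypersurface in $\R^{n+1}$, with bounded curvature and a uniform tubular neighborhood, from which no one-sided flow emanates.
\end{thm}

Thus \cite[Theorem 1.1]{MP} becomes false, in every dimension, if its hypotheses (1)--(3) are simply deleted. The example in $\R^3$ is a saddle tower with infinitely many ends, of the kind constructed by Mazet, Rodr\'iguez and Traizet \cite{MRT} following Karcher \cite{Ka}. It looks like a doubly periodic Scherk surface bent along a convex curve. We show that bending makes Scherk's surface slightly less unstable, so that the top of the spectrum is reached only at infinity.

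Theorem \ref{exist} uses the Lyapunov--Perron scheme, as do \cite{ChM,Han,CHL}; the point here is that no spectral gap or spatial decay is needed. A model for Theorem \ref{class} is the uniqueness of one-sided flows from shrinkers in \cite{CCMS}. Its linear counterpart comes from the theory of positive ancient solutions \cite{KT,LZ}. The influence of the top of the spectrum on the existence of entire solutions is familiar for inhomogeneous KPP equations \cite{NRRZ}.

\section{Preliminaries}

For open $U\subset M$ put
\[
\cQ(f)=\int|A|^2f^2-|\nabla f|^2,\qquad \lambda(U)=\sup\{\cQ(f):f\in C_c^\infty(U),\ \|f\|_{L^2}=1\},
\]
so that $\lambda=\lambda(M)$. For Lipschitz $w$, and $v$ for which integration by parts is justified,
\begin{equation}\label{weight}
\int e^{-2w}vLv=\cQ(ve^{-w})+\int|\nabla w|^2v^2e^{-2w}.
\end{equation}
We also use the IMS localization formula: if $\sum\chi_i^2=1$, then
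\[
\sum|\nabla(\chi_if)|^2=|\nabla f|^2+f^2\sum|\nabla\chi_i|^2.
\]

\subsection{Preliminaries for the proofs of Theorems \ref{exist} and \ref{class}}

Since $M$ is minimal with bounded curvature, all derivatives of $A$ are bounded and $M$ has bounded geometry. A small normal graph moves by mean curvature exactly when
\begin{equation}\label{flow}
u_t=Lu+Q(u),\qquad Q(u)=a^{ij}(x,u,\nabla u)\nabla_{ij}u+q(x,u,\nabla u).
\end{equation}
Here $a$ and $q$ have bounded derivatives, $a$ vanishes at $(u,\nabla u)=0$, and $q$ vanishes there to second order (see \cite[Section 2]{CHL}).

Fix $\alpha\in(0,1)$. Let $|u|_{k;x,t}$ be the parabolic $C^{k,\alpha}$ norm on $B(x,1)\times[t-1,t]$, and let $|u|_{k;t}=\sup_x|u|_{k;x,t}$. For small $u$ and $v$,
\begin{equation}\label{quad}
|Q(u)-Q(v)|_{0;x,t}\le C\big(|u|_{2;x,t}+|v|_{2;x,t}\big)|u-v|_{2;x,t}.
\end{equation}
If $w_t=Lw+h$, then interior estimates on $K=B(x,2)\times[t-2,t]$ give
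\begin{equation}\label{schauder}
|w|_{2;x,t}\le C\big(\|w\|_{L^2(K)}+\|h\|_{C^{0,\alpha}(K)}\big).
\end{equation}
If $u$ describes a flow emanating from $M$, then for $t\ll0$ it solves a homogeneous linear parabolic equation with bounded H\"older coefficients. So does the difference of two such functions. Hence they satisfy \eqref{schauder} with $h=0$. If $u\ge0$, Harnack's inequality gives, for integers $k\geq1$,
\begin{equation}\label{harnack}
u(x,t)\le C^ku(y,t+k)\quad\text{whenever }d(x,y)\le k.
\end{equation}

Bounded solutions of $v_t=Lv$ are determined by their initial values, and we write $e^{tL}$ for the resulting positive semigroup. Part (a) below is a case of Sturm's theorem \cite{St}.

\begin{lem}\label{semigroup}
Suppose $M$ has polynomial volume growth, and let $\beta>\lambda$.
\begin{enumerate}
\item[(a)] $\|e^{tL}\|_{L^\infty\to L^\infty}\le C_\beta e^{\beta t}$ for $t\geq0$. A bounded positive eigenfunction of $L$ has eigenvalue $\lambda$.
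\item[(b)] If $|h|_{0;t}\le e^{\beta t}$ for $t\le t_1$, then $Th=\int_{-\infty}^te^{(t-s)L}h(s)\,ds$ is the only solution of $w_t=Lw+h$ which is uniformly $O(e^{\beta t})$. Moreover $|Th|_{2;t}\le C_\beta e^{\beta t}$.
\item[(c)] Two flows emanating from $M$ with $\sup_M|u_1-u_2|=O(e^{\beta t})$ coincide.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be a bounded solution of $v_t=Lv$, and let $w=\sqrt{\beta-\lambda}\,d(\cdot,x)$. By \eqref{weight}, $\frac d{dt}\int v^2e^{-2w}\le2\beta\int v^2e^{-2w}$. Since $\int e^{-2w}$ is bounded independently of $x$, \eqref{schauder} gives the bound in (a). So the eigenvalue of a bounded eigenfunction is at most $\lambda$. The eigenvalue of a positive one is at least $\lambda$ \cite{FCS}.

Part (b) follows from \eqref{schauder} and from (a) with an exponent in $(\lambda,\beta)$.

In (c) we have $u_1-u_2=T(Q(u_1)-Q(u_2))$. By \eqref{quad}, the finite number $\sup_{t\le t_1}e^{-\beta t}|u_1-u_2|_{2;t}$ is at most half of itself when $t_1\ll0$. So it vanishes.
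\end{proof}

\subsection{Preliminaries for the proof of Theorem \ref{counter}}

Weierstrass data $(g,dh)$ define the minimal surface $\Re\int\big(\frac12(g^{-1}-g),\frac i2(g^{-1}+g),1\big)dh$. Let $W=X+iY$. For the data $(e^{\Gamma(W)},dW/\cosh W)$, the area element and curvature satisfy
\begin{equation}\label{data}
d\mathcal A=\frac{\cosh^2\Re\Gamma}{|\cosh W|^2}\,dX\,dY,\qquad |A|^2d\mathcal A=\frac{2|\Gamma'|^2}{\cosh^2\Re\Gamma}\,dX\,dY.
\end{equation}
Scherk's doubly periodic surface is the case $\Gamma=W$. In this subsection we abbreviate
\[
\tau=\tanh X,\qquad b=\tau^2,\qquad s=1-b,\qquad w=X\tau.
\]
The two densities in \eqref{data} are then $\rho=(1-s\sin^2Y)^{-1}\in[1,1/b]$ and $V=2s$.

The quotient $\Sigma_0=\{\cosh W\ne0\}/2\pi i\mathbb Z$ has four asymptotically cylindrical ends, along which $|A|\to0$. So the positive spectrum of $L$ on $\Sigma_0$ is discrete. Let $\Lambda$ be the top of this spectrum. We claim that
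\begin{equation}\label{twofifths}
\Lambda\ge2/5.
\end{equation}
The Gauss map identifies $\Sigma_0$ with the punctured unit sphere. For $f=(s/\rho)^{1/2}$ we have $f^2=(1-n_2^2)(1-n_3^2)$, and $f^2d\mathcal A$ is spherical measure. On the sphere $|\nabla f|^2=n_2^2+n_3^2-4n_2^2n_3^2$. Both $f^2$ and $|\nabla f|^2$ have spherical mean $2/5$. So the Rayleigh quotient of $f$ is $4/5-2/5$, which proves \eqref{twofifths}.

Therefore $\Lambda$ is a simple isolated eigenvalue. Let $\phi>0$ be its normalized eigenfunction. It decays exponentially along the ends, together with its derivatives, and
\[
\phi_{XX}+\phi_{YY}=P\phi,\qquad P=\Lambda\rho-V.
\]
Replacing $\Gamma=W$ by $(1-\kappa)W$ changes $P$ by $2\kappa\Phi$ to first order, where
\[
\Phi=V(1-w)-\Lambda\rho w.
\]
The counterexample rests on the following sign.

\begin{lem}\label{sign}
$I:=\int_{\Sigma_0}\Phi\phi^2\,dX\,dY>0$.
\end{lem}

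\begin{proof}
Let $\xi(X)=\tau(X^2/4+w/3)$, an odd increasing function. Multiply the equation for $\phi$ by $2\xi\phi_X$ and by $\xi'\phi$, and integrate with respect to $dX\,dY$. There are no boundary terms, because $\phi$ decays and $\xi=O(X^3)$ at the finite punctures. We get
\[
\int\xi'(\phi_X^2-\phi_Y^2)=\int(\xi P)_X\phi^2,\qquad \int\xi'(\phi_X^2+\phi_Y^2)=\int(\tfrac12\xi'''-\xi'P)\phi^2.
\]
Subtracting gives $\int(2\xi'P+\xi P_X-\frac12\xi''')\phi^2=-2\int\xi'\phi_Y^2\le0$. So it suffices to show that
\[
G:=\Phi+2\xi'P+\xi P_X-\tfrac12\xi'''>0\quad\text{for }X\ne0.
\]
By symmetry take $X>0$. Using $\rho_X=-2\tau\rho(\rho-1)$ and $\tau'=s$, we compute
\begin{gather*}
G=s\mathcal N+\Lambda\rho\big(2\xi'-w-2\tau\xi(\rho-1)\big),\\
\mathcal N=\tfrac54(1-w)^2-1+\tfrac53b-\tfrac34X^2.
\end{gather*}
This is concave in $\rho$, so we need only check $\rho=1$ and $\rho=1/b$. At these values $G/s$ equals, respectively,
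\[
\mathcal N+\Lambda\big(\tfrac12X^2+\tfrac23(\sinh^2X+2w)\big)\quad\text{and}\quad \mathcal N+\tfrac23\Lambda(\cosh^2X+X/\tau).
\]
By \eqref{twofifths} we may replace $\Lambda$ by $2/5$. Call the resulting functions $G_1$ and $G_2$.

Put $m=2X/\sinh2X$. Then $X/\tau=w+m$, $X^2=w(w+m)$, $b=w/(w+m)$ and $\sinh^2X=w/m$. Hence
\[
G_1=\frac14-\frac{59}{30}w+\frac7{10}w^2-\frac{11}{20}wm+\frac{5w}{3(w+m)}+\frac{4w}{15m}.
\]
This decreases in $m$, and $1/m\ge1+\frac23X^2\ge1+\frac23w$. Substituting $m=3/(3+2w)$ gives
\[
(3+2w)(2w^2+3w+3)\,G_1\ge\tfrac{158}{45}w^5+\tfrac{56}{15}w^4-\tfrac{43}{15}w^3+\tfrac9{20}w^2-\tfrac32w+\tfrac94.
\]
Since $56w^2-43w\ge-9$, the right side is at least $\frac{158}{45}w^5-\frac3{20}w^2-\frac32w+\frac94$. This is positive both for $w\le1$ and for $w\ge1$. So $G_1>0$.

For $X\le1$ we have $m>0.55$ and $w<0.77$. Thus
\[
G_2-G_1=\tfrac4{15}(1+m-w)-\tfrac15X^2>0.
\]
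For $X\ge1$, the bound $\sinh^2X\ge X^2+X^4/3$ gives
\[
G_2\ge\Big(\frac53b+\frac{4X}{15\tau}\Big)-\frac{11}{15}-\Big(\frac{29}{60}X^2-\frac4{45}X^4\Big).
\]
The first bracket increases with $X$. On $[1,1.2]$ it exceeds $1.31$, while the second is below $0.52$. On $[1.2,\infty)$ it exceeds $1.5$, while the second is below $0.66$. So $G_2>0$.
\end{proof}

\begin{lem}\label{bend}
Given $C_0$, for every sufficiently small $\epsilon>0$ there is $\kappa_0>0$ with the following property. Let $0<\kappa<\kappa_0$. Let $\Gamma$ be holomorphic on an open set $U\subset\{\kappa|X|\le C_0\epsilon\}\subset\C$, with
\[
|\Gamma'-(1-\kappa)|\le C_0\epsilon\kappa,\qquad|\Re\Gamma-(1-\kappa)X|\le C_0\epsilon\kappa|X|.
\]
Then for the data \eqref{data} we have $\cQ(f)\le(\Lambda-\epsilon\kappa)\int f^2d\mathcal A$ for all $f\in C_c^\infty(U\cap\{\cosh W\ne0\})$.
\end{lem}

\begin{proof}
Take $\kappa_0\le\epsilon$, and let $\tilde\rho,\tilde V$ be the densities in \eqref{data}. On $U$, up to errors $O(\epsilon\kappa(1+|X|))$, we have $\tilde\rho/\rho=1-2\kappa w$ and $\tilde V/V=1-2\kappa+2\kappa w$. Hence
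\[
(\Lambda-\epsilon\kappa)\tilde\rho-\tilde V\ge P+\kappa Z,
\]
where $Z=2\Phi-C\epsilon(1+|X|)\rho$ for $\kappa|X|\le C_0\epsilon$, and $Z=0$ otherwise. It suffices to prove
\[
\int\big(|\nabla f|^2+(P+\kappa Z)f^2\big)\,dX\,dY\ge0.
\]
The potential is now periodic. Replacing $f$ by $(\sum_kf(W+2\pi ik)^2)^{1/2}$, which does not increase the Dirichlet integral, we may work on $\Sigma_0$.

Write $f=a\phi+f^\perp$ orthogonally in $L^2(\Sigma_0)$, and let $\gamma>0$ be the spectral gap below $\Lambda$. We have $\kappa|Z|\le C\epsilon\rho$ and $\int Z^2\phi^2/\rho\le C$. By Lemma \ref{sign}, $\int Z\phi^2\ge I$ if first $\epsilon$ and then $\kappa_0$ are small. So the integral above is at least
\[
(\gamma-C\epsilon)\|f^\perp\|^2+\kappa Ia^2-C\kappa|a|\,\|f^\perp\|,
\]
which is nonnegative for small $\epsilon$ and $\kappa$.
\end{proof}

\section{Proof of Theorem \ref{exist}}

We measure functions in a norm which controls both the $L^2$ norm and the uniform norm. Let $\{x_i\}$ be a maximal $\frac12$-separated subset of $M$, and set
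\[
\|u\|_{k;t}=\Big(\sum_i|u|_{k;x_i,t}^2\Big)^{1/2},\quad \|u\|_{\mathcal X}=\sup_{t\le0}e^{-\mu t}\|u\|_{2;t},\quad\|h\|_{\mathcal Y}=\sup_{t\le0}e^{-2\mu t}\|h\|_{0;t}.
\]
By \eqref{quad}, for small $u$ and $v$,
\[
\|Q(u)-Q(v)\|_{\mathcal Y}\le C(\|u\|_{\mathcal X}+\|v\|_{\mathcal X})\|u-v\|_{\mathcal X}.
\]
The operator $L$ is self-adjoint and bounded above. Let $\Pi$ be the orthogonal projection onto $\mathcal H_\mu$. By the spectral theorem, $\|e^{tL}\Pi\|\le e^{\mu t}$ for $t\le0$, and $\|e^{tL}(1-\Pi)\|\le e^{\mu t}$ for $t\ge0$. Define
\[
T_\mu h(t)=\int_{-\infty}^te^{(t-s)L}(1-\Pi)h(s)\,ds-\int_t^0e^{(t-s)L}\Pi h(s)\,ds.
\]
Then $(\partial_t-L)T_\mu h=h$ and $\Pi T_\mu h(0)=0$. Moreover
\[
\|T_\mu h(t)\|_{L^2}\le C\|h\|_{\mathcal Y}\int_{-\infty}^0e^{\mu(t-s)}e^{2\mu s}\,ds\le C\|h\|_{\mathcal Y}\,e^{\mu t}.
\]
The balls $B(x_i,2)$ have bounded overlap, so summing the square of \eqref{schauder} gives $\|T_\mu h\|_{\mathcal X}\le C\|h\|_{\mathcal Y}$. In the same way $\|e^{tL}f\|_{\mathcal X}\le C\|f\|_{L^2}$ for $f\in\mathcal H_\mu$.

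For small $f$, the map $u\mapsto e^{tL}f+T_\mu Q(u)$ is therefore a contraction of a ball of radius $2C\|f\|_{L^2}$ in $\mathcal X$. Its fixed point $u_f$ solves \eqref{flow}, and $\Pi u_f(0)=f$. The higher derivative bounds follow from interior estimates. A small graph is embedded if $M$ has a uniform tubular neighborhood.

Let $f\ne0$. If $u_f$ vanished for $t\ll0$, it would vanish identically by the maximum principle, so the flow is not static. Since $M$ is minimal and not flat, it has a point with principal curvatures of both signs. This persists on the flow for $t\ll0$, so the flow is not convex. Finally, $\sup|H|/\sup|A|$ is constant in time on a soliton, and here it tends to $0$ as $t\to-\infty$. So a soliton would have $H\equiv0$ and be static. This proves Theorem \ref{exist}.

\begin{proof}[Proof of Corollary \ref{char}]
If $M$ is unstable, apply Theorem \ref{exist}. Suppose $M$ is stable. If $n\le6$, then $M$ is a hyperplane by the stable Bernstein theorem \cite{FCS,CL,CLMS,Maz,HLW}. Then $\sup|u(\cdot,t)|$ is nonincreasing by the maximum principle, so $u\equiv0$. For the second assertion, $\lambda\le0$, so Lemma \ref{semigroup}(c) applies with $u_2=0$ and any $\beta>0$.
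\end{proof}

\section{Proof of Theorem \ref{class}}

Reversing the normal if necessary, we consider only flows with $u\ge0$.

We begin with existence. Let $\varphi$ be a bounded positive eigenfunction. Harnack's inequality and Schauder estimates give $|\varphi|_{2;x,t}\le C\varphi(x)$. Since $e^{tL}\varphi=e^{\lambda t}\varphi$ and $e^{tL}$ preserves positivity, \eqref{schauder} shows that
\[
|h|_{0;x,t}\le e^{2\lambda t}\varphi(x)\ \text{ for all }x,t\quad\Longrightarrow\quad|Th|_{2;x,t}\le Ce^{2\lambda t}\varphi(x).
\]
By \eqref{quad} and the bound $\varphi^2\le C\varphi$, the map $w\mapsto TQ(e^{\lambda t}\varphi+w)$ is a contraction of the set
\[
\{w:\ |w|_{2;x,t}\le Ke^{2\lambda t}\varphi(x)\text{ for }x\in M,\ t\le t_1\},
\]
provided $K$ is large and then $t_1\ll0$. Its fixed point gives a solution $u=e^{\lambda t}\varphi+w$ of the required form. It satisfies $u_t=e^{\lambda t}\varphi\,(\lambda+O(e^{\lambda t}))>0$ for $t\ll 0$, so $H$ does not vanish. Uniqueness follows from Lemma \ref{semigroup}(c).

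Now let $u\ge0$ be any one-sided flow emanating from $M$. By \eqref{harnack}, $u>0$. The main task is to prove that $u$ decays exponentially and uniformly, even though $M$ may contain large regions which are nearly flat or only weakly unstable.

By \eqref{flow} and \eqref{schauder} we can write
\begin{equation}\label{lin}
Q(u)=\operatorname{div}(a\nabla u)+b\cdot\nabla u+cu,\qquad|a|+|b|+|c|\le\varepsilon(x,t):=C\sup_{B(x,2)\times[t-2,t]}u,
\end{equation}
with $a$ symmetric. For a ball $B$, let $\varepsilon_B(t)=\sup_{x\in B}\varepsilon(x,t)$. After a time translation we may assume that $u\le1$ for $t\le0$, and that $\delta=\sup_{t\le0}\varepsilon$ is as small as we wish.

We first show that on an unstable ball, $u$ decays at the rate dictated by that ball.

\begin{lem}\label{ball}
Let $\eta>0$, and suppose $\delta$ is small in terms of $\eta$. If $B=B(z,R)$ with $R\ge1$ and $\lambda(B)\ge\eta$, then for all $t\le0$,
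\[
\sup_{B(z,R+2)\times[t-2,t]}u\le e^{\lambda(B)t+CR}.
\]
Here $C$ is independent of $z$, $R$ and $t$.
\end{lem}

\begin{proof}
Take $f\in C_c^\infty(B)$ with $\int f^2=1$ and $\cQ(f)>0$, so that $\int|\nabla f|^2\le\sup|A|^2$. Following Moser, we differentiate $\int f^2\log u$. Write $\hat a=1+a$ and $v=\log u$. Integrating by parts and completing the square in $\nabla v$ gives
\begin{align*}
\frac d{dt}\int f^2v&=\int f^2\hat a(\nabla v,\nabla v)-2f\hat a(\nabla f,\nabla v)+f^2b\cdot\nabla v+(|A|^2+c)f^2\\
&\ge\cQ(f)-C\varepsilon_B(t).
\end{align*}
Since $v\le0$, we may integrate over $[t,0]$ and let $\cQ(f)\to\lambda(B)$ to get
\[
\inf_B\log u(\cdot,t)\le\lambda(B)t+C\int_t^0\varepsilon_B.
\]
Apply \eqref{harnack} with $k=\lceil2R+2\rceil$, or use $u\le1$ if $|t|\le k$. The supremum in the lemma is then at most
\[
\exp\Big(\lambda(B)t+CR+C\int_t^0\varepsilon_B\Big).
\]
If $C\delta\le\eta/2$, this gives $\varepsilon_B(t)\le\min(\delta,e^{\eta t/2+CR})$. Hence $\int_{-\infty}^0\varepsilon_B\le CR$, and the lemma follows.
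\end{proof}

The next proposition is the heart of the proof. We use a Gaussian weighted energy and localize it at scale $|t|^{1/2}$. Strongly unstable balls are controlled by Lemma \ref{ball}, and the remaining balls cannot make the energy grow quickly.

\begin{prop}\label{decay}
For every $\gamma<\lambda$ we have $\sup_Mu(\cdot,t)=O(e^{\gamma t})$ as $t\to-\infty$.
\end{prop}

\begin{proof}
Call $\gamma\geq0$ admissible if this bound holds. Clearly $0$ is admissible. Suppose the supremum $\gamma_*$ of the admissible exponents is less than $\lambda$, and fix $\mu\in(\gamma_*,\lambda)$. Some ball $B(p,R)$ has $\lambda(B(p,R))>\mu$. Lemma \ref{ball} and \eqref{harnack} then give
\begin{equation}\label{cone}
u(x,t)\le Ce^{\mu t+C_1d(x,p)}.
\end{equation}
For $x_0\in M$ and $t\leq-1$ define
\[
w=\frac{d(\cdot,x_0)^2}{8|t|},\qquad f=ue^{-w},\qquad E(t)=\int f^2.
\]
Let $\gamma_0$ be admissible and put $\sigma=(\mu-\gamma_0)/(2C_1)$. Use \eqref{cone} where $d(\cdot,x_0)\le\sigma|t|$, and use $u\le Ce^{\gamma_0t}$ elsewhere. By the volume bound,
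\begin{equation}\label{past}
E(t)\le C(x_0)\,|t|^me^{2\gamma_1t},\qquad\gamma_1=\gamma_0+\min\Big(\frac{\mu-\gamma_0}2,\frac{\sigma^2}{16}\Big).
\end{equation}
Choose $\gamma_0$ so close to $\gamma_*$ that $\gamma_1>\gamma_*$, and fix $\gamma\in(\gamma_*,\gamma_1)$. Translate time so that $\delta$ is small in terms of $\gamma$. The constant in \eqref{past} depends on $x_0$, and our aim is to remove this dependence. All constants below are independent of $x_0$.

Since $w_t=2|\nabla w|^2$ and $\delta$ is small, \eqref{weight} and \eqref{lin} give
\begin{equation}\label{energy}
\tfrac12E'\le\int(|A|^2+C\varepsilon)f^2-(1-C\varepsilon)|\nabla f|^2.
\end{equation}
Let $R=|t|^{1/2}$. With $m\geq2$ the volume growth exponent, set
\[
\psi_z=\big(1-d(\cdot,z)/R\big)_+^m,\qquad\Psi^2=\int_M\psi_z^2\,dz,\qquad\chi_z=\psi_z/\Psi.
\]
Then $\Psi\ge c>0$ and $\int\chi_z^2\,dz=1$. By H\"older's inequality, at each $x\in M$,
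\[
\int|\nabla\chi_z|^2dz\le\frac1{\Psi^2}\int|\nabla\psi_z|^2dz\le\frac{m^2}{R^2}\Big(\frac{\operatorname{Vol}B(x,R)}{\Psi^2}\Big)^{1/m}\le\frac CR.
\]
Write $B_z=B(z,R)$. Applying the IMS formula to \eqref{energy}, we obtain
\[
\tfrac12E'\le\frac CRE+\int_M\big(\lambda(B_z)_++C\varepsilon_{B_z}\big)\|\chi_zf\|_{L^2}^2\,dz.
\]
Put $\gamma(t)=\gamma-|t|^{-1/4}$ and let $|t|$ be large. There are three kinds of balls.
\begin{enumerate}
\item If $\lambda(B_z)\le\gamma/2$, the coefficient in the integral is at most $\gamma/2+C\delta\le\gamma(t)$.
\item If $\gamma/2<\lambda(B_z)\le\gamma(t)$, Lemma \ref{ball} gives $\varepsilon_{B_z}\le1/R$. So the coefficient is at most $\gamma(t)+C/R$.
\item If $\lambda(B_z)>\gamma(t)$, Lemma \ref{ball} gives $u\le e^{\gamma(t)t+CR}$ on $B_z$. As $\int e^{-2w}\le CR^m$, these balls together contribute at most $e^{2\gamma(t)t+C'R}$.
\end{enumerate}
Therefore
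\[
E'\le2\big(\gamma-|t|^{-1/4}+C|t|^{-1/2}\big)E+\exp\big(2\gamma t+2|t|^{3/4}+C|t|^{1/2}\big).
\]
With $\Theta(t)=\gamma t+\frac43|t|^{3/4}-2C|t|^{1/2}$, this gives
\[
(e^{-2\Theta}E)'\le\exp\big(-\tfrac23|t|^{3/4}+C'|t|^{1/2}\big).
\]
The right side is integrable, and $e^{-2\Theta}E\to0$ as $t\to-\infty$ by \eqref{past}. Hence $E\le Ce^{2\Theta}$ uniformly in $x_0$. By \eqref{schauder}, $u(x_0,t)\le Ce^{\Theta(t)}$. So every exponent in $[0,\gamma)$ is admissible, which contradicts $\gamma>\gamma_*$.
\end{proof}

It remains to understand the linear equation. The next argument is a variant of the classical separation of variables for positive ancient solutions \cite{KT,LZ}.

\begin{lem}\label{linear}
Let $v\ge0$ be an ancient solution of $v_t=Lv$ with $\sup_Mv=O(e^{\gamma t})$ as $t\to-\infty$, for every $\gamma<\lambda$. Then $v=e^{\lambda t}\varphi$, where $\varphi$ is zero or a bounded positive eigenfunction.
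\end{lem}

\begin{proof}
Extend $v$ to all $t\in\R$ by $e^{tL}$. If $v\not\equiv0$, then $v>0$. Fix $h>0$ and let $Sv(x,t)=v(x,t-h)$. By Harnack's inequality there is $K$ such that $S\le K$ on all nonnegative solutions on $M\times\R$. By induction, $(1-S/K)^jS^kv\ge0$ for all $j,k\geq0$.

So the sequence $K^{-k}v(x,t-kh)$ is completely monotone. By Hausdorff's theorem it is the moment sequence of a positive measure on $[0,1]$, and by the Cauchy--Schwarz inequality it is log-convex. Hence $t\mapsto\log v(x,t)$ is convex. Its slope at $-\infty$ is at least $\lambda$ by hypothesis, and its slope at $+\infty$ is at most $\lambda$ by Lemma \ref{semigroup}(a). So it is affine with slope $\lambda$.
\end{proof}

We can now finish the proof of Theorem \ref{class}. Let $\beta=3\lambda/2$. By Proposition \ref{decay}, \eqref{quad} and \eqref{schauder}, $|Q(u)|_{0;t}=O(e^{\beta t})$. So $v=u-TQ(u)$ solves $v_t=Lv$, and $|u-v|\le Ce^{\beta t}$. In particular $v\ge-Ce^{\beta t}$. Applying $e^{(t-s)L}$ to this inequality at time $s$, and letting $s\to-\infty$, we get $v\ge0$ by Lemma \ref{semigroup}(a).

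Lemma \ref{linear} now gives $u=e^{\lambda t}\varphi+O(e^{\beta t})$. If $\varphi=0$, then Lemma \ref{semigroup}(c) makes the flow static. So $\varphi$ is a bounded positive eigenfunction, and by the same lemma $u$ is the flow constructed from $\varphi$ above. This proves Theorem \ref{class}.

\begin{proof}[Proof of Corollary \ref{unique}]
Scaling $\varphi$ translates the flow in time. So we must show that there is exactly one bounded positive eigenfunction up to scale. By Bieberbach's theorem we may pass to a free abelian subgroup $\mathcal G$ of finite index which preserves the normal. It acts freely.

Replacing test functions $f$ by $(\sum_{g\in\mathcal G}f^2\circ g)^{1/2}$ shows that the top of the spectrum of $L$ on $M/\mathcal G$ is at least $\lambda>0$. Since $|A|\to0$ at infinity on $M/\mathcal G$, it is an eigenvalue with a positive $L^2$ eigenfunction. This function is bounded by local estimates. Its lift $\varphi_0$ is a bounded positive eigenfunction on $M$.

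The set $Z=\{|A|^2\ge\lambda/2\}$ is compact modulo $\mathcal G$. By the Omori--Yau maximum principle, a bounded solution of $L\psi=\lambda\psi$ which is nonpositive on $Z$ is nonpositive on $M$. Thus $\sup_M\psi/\varphi_0=\sup_Z\psi/\varphi_0<\infty$ for every bounded solution $\psi$.

Let $\varphi$ be another bounded positive eigenfunction, and put $h=\varphi/\varphi_0$. We use the Choquet--Deny argument. For $g\in\mathcal G$ let $K=\sup(h\circ g-h)$. Move a maximizing sequence in $Z$ into a compact set by elements of $\mathcal G$. The corresponding translates of $h$ subconverge to a bounded function $h_\infty$ for which $h_\infty\circ g-h_\infty$ attains its maximum $K$. By the strong maximum principle this difference is identically $K$, so boundedness forces $K=0$. As $g$ is arbitrary, $h$ is $\mathcal G$-invariant. It therefore attains its maximum, and is constant.
\end{proof}

\section{Proof of Theorem \ref{counter}}

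We construct a surface $M\subset\R^3$ from two Blaschke products. We then show that $M\times\R^{n-2}$ has no bounded positive eigenfunction, so that Theorem \ref{class} applies.

Let $\HH$ be the upper half-plane, $\jb z=1+|z|$, and $D_a=\{|\Im z|<a(1+|\Re z|)\}$. Let $N$ be a large parameter. Constants, including those implicit in $\asymp$, are independent of $N$ unless indicated.

Let $d\sigma=\frac18y^{-5/4}dy$ on $[1,\infty)$, a measure of mass $\frac12$. Define
\[
O_0(z)=\exp\Big(-\int\log(1-iz/y)\,d\sigma\Big),\qquad S_0(z)=\exp\Big(-\frac12\int\log(1+z^2/y^2)\,d\sigma\Big).
\]
Then $|O_0|=S_0$ on $\R$. Also $|O_0|\asymp\jb z^{-1/2}$ on $\HH\cup D_{1/2}$, and $|S_0|\asymp\jb z^{-1/2}$ on $D_{1/2}$.

As a function of $\zeta=z^2$, $S_0$ is holomorphic off $(-\infty,-1]$ and positive on $(-1,\infty)$. It has negative imaginary part for $\Im\zeta>0$, and tends to $0$ as $\zeta\to+\infty$. So it has a Stieltjes representation
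\[
S_0(z)=\int_1^\infty\frac{2y}{z^2+y^2}\,d\nu(y),\qquad\nu\ge0.
\]
The measure $\nu$ has no atoms, since $S_0$ is locally bounded up to the cut. It has infinite mass, since $xS_0(x)\to\infty$ as $x\to+\infty$. Choose $1<y_1<y_2<\cdots$ with $N\nu([1,y_k])=k$. Then $\sum1/y_k<\infty$, and we set
\[
S(z)=\sum_k\frac{2y_k}{z^2+y_k^2}=S(0)\prod_k\frac{1+z^2/\eta_k^2}{1+z^2/y_k^2},\qquad y_k<\eta_k<y_{k+1}.
\]
The product formula and the interlacing of the zeros $\pm i\eta_k$ hold for the partial sums, and pass to the limit. Finally, put
\[
B=\prod_k\frac{1+iz/y_k}{1-iz/y_k},\qquad g=\prod_k\frac{1+iz/\eta_k}{1-iz/\eta_k},\qquad O=\frac{SB}g=S(0)\prod_k\Big(\frac{1-iz/\eta_k}{1-iz/y_k}\Big)^2.
\]
Note that $B'=iSB$. Both $B$ and $g$ have modulus less than $1$ on $\HH$ and equal to $1$ on $\R$.

\begin{lem}\label{asym}
For large $N$ we have $|S|\asymp N\jb z^{-1/2}$ on $D_{1/4}$, and $|O|\asymp N\jb z^{-1/2}$ on $\HH\cup D_{1/4}$. On $D_{1/4}$ we have $B/g=e^{i\theta}$, with $\theta$ holomorphic and $|\theta'|\le C\jb z^{-5/4}$. On $\R$ the function $\theta$ is real, $\theta'\ge c\jb x^{-5/4}$, and $\int_\R\theta'<\pi$.
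\end{lem}

\begin{proof}
The counting function of $\{y_k\}$ differs from $N\nu([1,y])$ by at most $1$. Integrating by parts gives, on $\overline{D_{1/2}}$,
\[
|S-NS_0|\le C\int_1^\infty\frac{dy}{|z|^2+y^2}\le\frac C{\jb z}.
\]
So $\omega=\log(S/NS_0)$ is holomorphic there, with $|\omega|\le CN^{-1}\jb z^{-1/2}$.

On $\HH$, the function $j=\log(O/NO_0)$ has bounded imaginary part, by interlacing. Its real part on $\R$ is $\omega$. The Schwarz formula therefore gives
\[
j'(z)=\frac1{\pi i}\int_\R\frac{\omega(\zeta)}{(\zeta-z)^2}\,d\zeta.
\]
Move the contour to the lower boundary of $D_{1/2}$. There $|\zeta-z|\ge c(\jb\zeta+\jb z)$ for all $z\in\HH\cup D_{1/4}$. So on this set $|j'|\le CN^{-1}\jb z^{-3/2}$, and hence $|j|\le C/N$. This proves the estimates for $S$ and $O$.

We may take $\theta(z)=\frac1{2i}(\log O(z)-\log O(-z))$, and then
\[
\Big|\theta'(z)-\int\frac y{z^2+y^2}\,d\sigma(y)\Big|\le CN^{-1}\jb z^{-3/2}.
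\]
The integral is bounded by $C\jb z^{-5/4}$ on $D_{1/4}$. On $\R$ it is comparable to $\jb x^{-5/4}$, and its integral over $\R$ is $\pi/2$.
\end{proof}

The solutions of $B^2=-1$ are real and simple, and they form an increasing sequence $(p_j)_{j\in\mathbb Z}$. On $\Sigma=\C\setminus\{p_j\}$ consider the Weierstrass data
\[
g,\qquad dh=\frac{2\,dB}{1+B^2}.
\]
The zeros of $dh$ are the simple zeros and poles $\pm i\eta_k$ of $g$, so the data are regular. At $p_j$ the residue of $dh$ is $\pm i$ and $|g|=1$. So the only period is $(0,0,2\pi)$, and we obtain a minimal immersion $M\to\R^3$ of a $\mathbb Z$-cover of $\Sigma$.

On $\HH$ the height $\Re(2\arctan B)$ lies in $(-\pi/2,\pi/2)$. The intervals $(p_j,p_{j+1})$ are mapped to curves of reflection symmetry in the planes $x_3=\pm\pi/2$. So $M$ is generated from the image of $\HH$ by reflections in horizontal planes, and $z\mapsto\bar z$ is an isometry of $\Sigma$.

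\begin{lem}\label{embedded}
$M$ is complete and properly embedded, has bounded curvature, and has a uniform tubular neighborhood. Moreover, on $\Sigma$,
\begin{equation}\label{metric}
ds\ge cN\jb z^{-1/2}|dz|,\qquad|A|\le\frac{C\jb z^{1/2}}{N|\Im z|}.
\end{equation}
\end{lem}

\begin{proof}
On $\HH$ let $F_1,F_2$ be primitives of $g^{-1}dh$ and $g\,dh$. Then $F_1'=2iO/(1+B^2)$ and $F_2'=g^2F_1'$. Hence
\[
ds=\tfrac12(1+|g|^2)|F_1'||dz|\ge\tfrac12|O||dz|,\qquad|A|=\frac{4\sqrt2\,|g'|}{(1+|g|^2)^2|F_1'|}\le\frac{C|g'|}{|O|}.
\]
The first bound, together with the poles at the $p_j$, gives completeness. The Schwarz--Pick bound $|g'|\le1/\Im z$ gives \eqref{metric}. The curvature is bounded because
\[
|g'(z)|\le\sum_k\frac{2\eta_k}{|z|^2+\eta_k^2}=S(|z|)-\theta'(|z|)\le C|O(z)|.
\]

For embeddedness we use the arguments of Rad\'o--Kneser--Choquet and Krust. The horizontal projection is $x_1-ix_2=\frac12(F_1-\overline{F_2})$. Consider instead the harmonic map $F=F_1+\overline{F_2}$, which is a local diffeomorphism of $\HH$ since $|g|<1$. On $\R$ we have $\overline{F_2'}=-F_1'$, so $F$ is constant on each $(p_j,p_{j+1})$. The residues of $F_1'$ and $F_2'$ at $p_j$ are $-e^{i\theta(p_j)}$ and $e^{-i\theta(p_j)}$. So near $p_j$,
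\[
F=-2ie^{i\theta(p_j)}\arg(z-p_j)+\text{a continuous function}.
\]
The boundary values of $F$ therefore trace a polygonal line with edges $2\pi ie^{i\theta(p_j)}$. By Lemma \ref{asym}, it bounds a convex domain $\Omega$ contained in a sector of angle less than $\pi$.

Estimating each Blaschke factor gives $|B|\le\exp(-\frac12S(|z|)\Im z)$ on $\HH$. Hence $|F_1'|\le C(N\jb z^{-1/2}+1/\Im z)$, and so $|F|\le C_N(\jb z^{1/2}+|\log\Im z|)$. The means of $|F|$ over semicircles of radius $R$ are thus $o(R)$. By the Phragm\'en--Lindel\"of principle, $\ell\circ F\geq0$ for every affine function $\ell$ which is nonnegative on $\Omega$. Since $F$ is open, $F(\HH)\subset\Omega$.

Choose such an $\ell$ which is proper on $\overline\Omega$. The nonnegative harmonic function $\ell\circ F$ dominates the Poisson integral of its boundary values, so it tends to $\infty$ as $z\to\infty$. Thus $F:\HH\to\Omega$ is a proper local diffeomorphism onto a convex domain, and hence a diffeomorphism.

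Given $z_0\ne z_1$ in $\HH$, let $z(r)$, $0\leq r\leq1$, be the preimage of the segment from $F(z_0)$ to $F(z_1)$. Its image has constant velocity $v=F_1'\dot z+\overline{F_2'\dot z}$, and
\[
\Re\Big(\bar v\,(F_1-\overline{F_2})\big|_{z_0}^{z_1}\Big)=\int_0^1(|F_1'|^2-|F_2'|^2)|\dot z|^2\,dr>0.
\]
So the horizontal projection is injective on $\HH$, and $M$ has no self-intersections off the symmetry planes. Suppose two sheets met on a symmetry plane. Both are orthogonal to it. If they are transverse, their intersection curve is also orthogonal to the plane. If they are tangent, then being minimal they coincide or meet in at least two crossing curves. In each case they also meet off the plane, which is impossible. So $M$ is embedded.

Finally, a complete embedded minimal surface of bounded curvature in $\R^3$ is proper \cite{Ro}, and has a uniform tubular neighborhood \cite[Theorem 5.3]{MR}.
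\end{proof}

We now compare $M$ with Scherk's surface.

\begin{lem}\label{hardy}
For large $N$ we have $\lambda(M)\ge\Lambda$, and there is a continuous function $q>0$ on $\Sigma$ with
\[
\cQ(f)\le\int_\Sigma(\Lambda-q)f^2\,d\mathcal A\qquad\text{for all }f\in C_c^\infty(\Sigma).
\]
\end{lem}

\begin{proof}
Let $\epsilon>0$ be small, let $x_0\in\R$, and let $U$ be the disk of radius $\epsilon\jb{x_0}$ about $x_0$. By Lemma \ref{asym} and Cauchy's estimates, on $U$ both $S/S(x_0)$ and $\theta'/\theta'(x_0)$ are within $C\epsilon$ of $1$.

So $W=X+iY=\log B$ is a conformal coordinate on $U$, with $X=0$ on $\R$. In this coordinate $dh=dW/\cosh W$ and $g=e^\Gamma$, where $\Gamma=W-i\theta$. Put
\[
\kappa=\theta'(x_0)/S(x_0)\asymp N^{-1}\jb{x_0}^{-3/4}.
\]
Then $d\Gamma/dW=1-\theta'/S$ is within $C\epsilon\kappa$ of $1-\kappa$. Integrating vertically from the real axis gives
\[
|\Re\Gamma-(1-\kappa)X|\le C\epsilon\kappa|X|,\qquad\kappa|X|\le C\epsilon.
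\]
These constants are independent of $\epsilon$. So we can fix $\epsilon$ such that Lemma \ref{bend} applies on every such disk, for all large $N$.

Choose a locally finite partition $\chi_0^2+\sum_{i\geq1}\chi_i^2=1$ of $\C$ as follows. Each $\chi_i$ with $i\ge1$ is supported in one of these disks, $\chi_0$ is supported in $\{|\Im z|\ge\epsilon\jb z/10\}$, and the Euclidean gradients satisfy $\sum|\nabla\chi_i|^2\le C_\epsilon\jb z^{-2}$. By \eqref{metric}, the same sum in the metric of $\Sigma$ is at most $C_\epsilon N^{-2}\jb z^{-1}$. Also $|A|^2\le C_\epsilon N^{-2}\le\Lambda/2$ on the support of $\chi_0$. Lemma \ref{bend} and the IMS formula give
\[
\cQ(f)\le\int_\Sigma\big(\Lambda-c\epsilon N^{-1}\jb z^{-3/4}+C_\epsilon N^{-2}\jb z^{-1}\big)f^2\,d\mathcal A.
\]
For large $N$ this is the required inequality.

Now let $x_0\to\infty$. Then $\kappa\to0$, and the image of $U$ in the $W$-plane contains arbitrarily large disks centered on $\{X=0\}$. By \eqref{data}, $M$ contains arbitrarily large pieces on which the metric and $|A|^2$ converge to those of Scherk's surface $\mathcal S\subset\R^3$. Hence $\lambda(M)\ge\lambda(\mathcal S)$. The lift of $\phi$ is a bounded positive eigenfunction on $\mathcal S$, so $\lambda(\mathcal S)=\Lambda$ by Lemma \ref{semigroup}(a).
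\end{proof}

Fix such an $N$. The hypersurface $M\times\R^{n-2}$ is connected and properly embedded, with bounded curvature and a uniform tubular neighborhood. The top of its spectrum is $\lambda(M)\ge\Lambda>0$, so it is unstable.

Suppose it had a bounded positive eigenfunction, whose eigenvalue would be $\lambda(M)$. Take the supremum of its translates under $\R^{n-2}$ and the vertical period. This is a bounded positive Lipschitz function $\psi$ which descends to $\Sigma$, and $L\psi\ge\Lambda\psi$ weakly. For $\chi\in C_c^\infty(\Sigma)$, testing with $\chi^2\psi$ gives
\[
\cQ(\chi\psi)\ge\Lambda\int\chi^2\psi^2-\int\psi^2|\nabla\chi|^2.
\]
Combining this with Lemma \ref{hardy},
\[
\int_\Sigma q\chi^2\psi^2\,d\mathcal A\le\sup\psi^2\int_\Sigma|\nabla\chi|^2\,d\mathcal A.
\]
The Dirichlet integral is conformally invariant, and $\Sigma$ is the plane minus a discrete set. So logarithmic cutoffs give $\chi\to1$ locally with $\int|\nabla\chi|^2\to0$. Since $q\psi^2>0$, this is a contradiction. By Theorem \ref{class}, no one-sided flow emanates from $M\times\R^{n-2}$. This proves Theorem \ref{counter}.

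\section{Concluding Remarks}

Theorem \ref{exist} applies to the hypersurfaces of Theorem \ref{counter}, so many ancient flows do emanate from them. Each nonstatic one crosses the minimal hypersurface, and its mean curvature changes sign, at arbitrarily negative times.

Uniform convergence is part of the conclusion of \cite[Theorem 1.1]{MP}, and it is essential to Theorems \ref{class} and \ref{counter}. We have not considered flows, smooth or weak, which converge only on compact sets. For example, Corollary \ref{unique} shows that up to time translation the reapernoid of \cite{MP} is the only flow emanating from the outside of a given catenoid, with no symmetry or convexity assumed. It does not settle the uniqueness questions of \cite{MP,Mr} under merely local convergence.

Two further questions remain open here. For $n\ge7$ we do not know whether a flow can emanate from a stable hypersurface at a subexponential rate. We also have not treated unbounded curvature, where \cite{MP} suggests that ancient flows may fail to exist.

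\end{document}
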